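\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{How fast neighbor-joining can be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cubic running time of neighbor-joining is caused only by near ties in its selection criterion. For every input on $n$ taxa, all joins can be chosen within a factor $1-\epsilon$ of the best in total time $O(\epsilon^{-1}n^2\log^2 n)$. If arbitrary distances in $[0,1]$ are perturbed by Gaussian noise of standard deviation $\sigma$, the exact neighbor-joining tree can be found in expected time $O(\sigma^{-1}n^2\log^2 n)$. In the worst case, however, finding the exact tree is at least as hard as detecting a negative triangle. Under the Boolean matrix multiplication conjecture, the cubic bound and our dependence on $\epsilon$ and $\sigma$ are therefore optimal for combinatorial algorithms, up to subpolynomial factors.
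\end{abstract}

\maketitle

\section{Introduction}

The neighbor-joining algorithm of Saitou and Nei \cite{SN} is often chosen for large data sets because of its speed. Yet the exponent in its running time has stood at three since the work of Studier and Keppler in 1988 \cite{SK}, while the input has only quadratic size. Many attempts have been made to close this gap. QuickJoin \cite{Mailund}, RapidNJ \cite{Simonsen}, NINJA \cite{Wheeler} and dynamic neighbor-joining \cite{Clausen} return the exact tree, and use bounds on the selection criterion to skip most pairs. They are often close to quadratic in experiments, but they come with no subcubic guarantee. Other methods gain speed by changing the way pairs are selected \cite{EL,Evans,GM}.

We first recall the algorithm. A \emph{dissimilarity map} on a set of taxa is a symmetric real function $\delta$ with $\delta(x,x)=0$. The input has $n\geq 4$ taxa. We write $Y$ for the current set of taxa, and $m=|Y|$.

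\begin{enumerate}
\item Let $R_x=\sum_{y\in Y}\delta(x,y)$, and select a pair $a,b$ minimizing
\[ Q(x,y)=\delta(x,y)-\frac{R_x+R_y}{m-2}. \]
\item \emph{Join} $a$ and $b$: replace them by a parent $c$, with $\delta(x,c)=\frac12(\delta(x,a)+\delta(x,b))$.
\item Continue while $m\geq4$, and then attach the last three taxa to a common vertex.
\end{enumerate}

Any tree obtained in this way, with ties broken arbitrarily, is a \emph{neighbor-joining tree}. As in the classical $O(n^3)$ bound, arithmetic operations and comparisons have unit cost.

When a selection criterion depends only on the two clusters concerned, agglomeration takes quadratic time \cite{Eppstein}. The difficulty with $Q$ is that every join changes all of its entries. This difficulty has been overcome for inputs close to a tree metric:

\begin{thm}[Atteson \cite{Atteson}, Elias--Lagergren \cite{EL}]\label{thm:EL}
Let $\delta_T$ be the metric of a binary tree $T$. If $\|\delta-\delta_T\|_\infty$ is less than half the length of the shortest edge, then $T$ is the neighbor-joining tree of $\delta$, and it can be found in time $O(n^2)$.
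\end{thm}

Mihaescu, Levy and Pachter \cite{MLP} observed that this hypothesis often fails, and replaced it by weaker conditions on quartets. They use Gascuel's expression of the criterion as a sum over quartets \cite{Gascuel94}. For
\[ w(xy:kl)=\tfrac12\bigl(\delta(x,k)+\delta(x,l)+\delta(y,k)+\delta(y,l)\bigr)-\delta(x,y)-\delta(k,l), \]
their \emph{$Z$-criterion} is
\[ Z(x,y)=\binom{m-1}{2}^{-1}\sum_{\{k,l\}\subseteq Y-\{x,y\}}w(xy:kl). \]
It equals $\overline Q-Q(x,y)$, where $\overline Q$ is the mean of $Q$ over all pairs. Their method is to regard a join as an average, so that linear inequalities survive it, and to compare the best value of $Z$ with averages of other values. We apply this method to running time instead of accuracy, and with no underlying tree.

Throughout, $\mu$ denotes the current maximum of $Z$.

\begin{defn}
Let $0\leq\epsilon<1$. A sequence of joins is \emph{$\epsilon$-approximate} if every joined pair satisfies $Z(a,b)\geq(1-\epsilon)\mu$ when it is joined.
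\end{defn}

Neighbor-joining greedily decreases the balanced length of the tree \cite{GS}, and the decrease due to a join is proportional to $Z(a,b)$. The definition thus asks each step to achieve a fraction $1-\epsilon$ of the best available decrease.

We prove three theorems. Theorem \ref{thm:approx} finds an $\epsilon$-approximate sequence for \emph{every} input in deterministic time $O(\epsilon^{-1}n^2\log^2n)$, and this can be done without losing the guarantee of Theorem \ref{thm:EL}. Theorem \ref{thm:smooth} finds the \emph{exact} tree in time $O(\sigma^{-1}n^2\log^2n)$ in the smoothed model of Spielman and Teng \cite{ST}. To our knowledge, no polynomial improvement on the cubic bound was known in either setting. Theorem \ref{thm:hard} shows that, for combinatorial algorithms and under a standard conjecture, no such improvement is possible for the exact tree in the worst case, and that both of our bounds are essentially tight.

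Postponing the evaluation of a greedy criterion by keeping old bounds is an idea of Minoux \cite{Minoux}, and versions of it appear in the programs above, notably \cite{Clausen,Wheeler}. Our contribution is to bound the number of evaluations. The closest results of the same kind concern average linkage on graphs. There, approximate merges give a nearly linear algorithm \cite{Dhulipala}, while the exact problem is hard by a reduction from triangle detection \cite{Bateni}. Our reduction shares with \cite{Bateni} the plan of testing one vertex after another by means of forced merges.

Section 2 describes how $Z$ changes under a join, and Section 3 gives the basic algorithm. The three theorems are proved in Sections 4, 5 and 6.

\section{The drift lemma}

We begin with some elementary properties of $Z$. Let $L$ be the sum of $\delta$ over all unordered pairs in $Y$, and put
\[ u_x=\frac{R_x}{m-2}-\frac{L}{(m-1)(m-2)}. \]
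Row sums are always taken over off-diagonal entries.

\begin{lemma}\label{lem:center}
For $m\geq3$ we have $Z(x,y)=u_x+u_y-\delta(x,y)$. Moreover, $u$ is the only vector for which the right hand side has all row sums zero. Consequently $\mu\geq0$ and $|Z(x,y)|\leq m\mu$. Also $|Z(x,y)|\leq4\|\delta\|_\infty$.
\end{lemma}

{\bf Proof}: Collecting terms gives
\[ \sum_{\{k,l\}}w(xy:kl)=\frac{m-1}{2}(R_x+R_y)-\binom{m-1}{2}\delta(x,y)-L, \]
which is the formula for $Z$. Since $\sum_yu_y=L/(m-1)$, the sum of row $x$ is $(m-2)u_x+\sum_yu_y-R_x=0$. If $u+d$ is another such vector, then $(m-2)d_x+\sum_yd_y=0$ for all $x$. Summing over $x$ gives $\sum_yd_y=0$, and hence $d=0$.

The entries of a row are at most $\mu$ and sum to zero, so $\mu\geq0$ and no entry is below $-(m-2)\mu$. The last bound holds because $|w|\leq4\|\delta\|_\infty$. \qed\\

The next lemma applies to any pair $a,b$, whether or not it is optimal. At no extra cost we allow a weighted join, $\delta(x,c)=\lambda\delta(x,a)+(1-\lambda)\delta(x,b)$ with $0\leq\lambda\leq1$. Primes denote values after the join. We extend the old criterion to the new set $Y'$ by
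\[ Z(x,c)=\lambda Z(x,a)+(1-\lambda)Z(x,b). \]

\begin{lemma}[The drift lemma]\label{lem:drift}
Let $m\geq4$, and define
\[ s_c=\frac{Z(a,b)}{m-3},\qquad s_x=\frac{(1-\lambda)Z(x,a)+\lambda Z(x,b)}{m-3}\quad(x\in Y'-\{c\}). \]
Then $\sum_{x\in Y'}s_x=0$, and for all distinct $x,y\in Y'$,
\[ Z'(x,y)=Z(x,y)+s_x+s_y. \]
\end{lemma}

{\bf Proof}: By Lemma \ref{lem:center},
\[ \sum_{x\neq a,b}Z(x,a)=\sum_{x\neq a,b}Z(x,b)=-Z(a,b), \]
so the $s_x$ sum to zero. It follows that row $x$ of the matrix $(s_x+s_y)$ on $Y'$ has sum $(m-3)s_x$.

Now consider the extended matrix $Z$ on $Y'$. Row $c$ has sum $-Z(a,b)$, and a row $x\neq c$ has sum $Z(x,c)-Z(x,a)-Z(x,b)$. In both cases the sum of row $x$ is $-(m-3)s_x$. Therefore $Z(x,y)+s_x+s_y$ has all row sums zero. With $u_c=\lambda u_a+(1-\lambda)u_b$, this matrix equals $(u_x+s_x)+(u_y+s_y)-\delta'(x,y)$. By the uniqueness in Lemma \ref{lem:center}, it is $Z'$. \qed

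\begin{example}
Let $\delta$ be $1$ between $\{1,2\}$ and $\{3,4,5\}$, and $0$ within these sets. Then $Z(1,2)=1$, $Z(1,3)=-\frac13$ and $Z(3,4)=\frac13$. Joining $4$ and $5$ gives $s_1=s_2=-\frac16$ and $s_3=s_c=\frac16$. Thus $Z'(1,2)=Z'(3,c)=\frac23$, which is $\frac13w(12:3c)$.
\end{example}

\begin{cor}\label{cor:drift}
Let $s^*=\max_xs_x$. Then $0\leq s^*\leq\mu/(m-3)$, and
\[ \sum_{\{x,y\}\subseteq Y'}(2s^*-s_x-s_y)\leq2m\mu. \]
Furthermore, the largest quartet sum $W=\binom{m-1}{2}\mu$ does not increase under any join.
\end{cor}

{\bf Proof}: Each $(m-3)s_x$ is an average of entries of $Z$, and the $s_x$ sum to zero. This bounds $s^*$, and shows that the displayed sum is $(m-1)(m-2)s^*$. For $m\geq4$ we have $(m-1)(m-2)\leq2m(m-3)$. Finally $\mu'\leq\mu+2s^*\leq\frac{m-1}{m-3}\mu$, which is the inequality $W'\leq W$. \qed

\section{Lazy neighbor-joining}

The distances and the vectors $u$ and $s$ can be updated in time $O(m)$ per join. Any one entry of $Z$ is then available in constant time. The \emph{lazy algorithm} keeps all pairs in a priority queue, ordered by upper bounds $U(x,y)\geq Z(x,y)$. Initially $U=Z$. A \emph{step} consists of the following search and join.

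\begin{enumerate}
\item Take a pair $x,y$ with the largest bound.
\item If $Z(x,y)\geq(1-\epsilon)U(x,y)$, accept the pair. Otherwise \emph{refresh} it by setting $U(x,y)=Z(x,y)$, and return to (1).
\item Join the accepted pair. Delete the pairs containing a joined taxon, add $2s^*$ to all remaining bounds, and insert the pairs containing the new taxon with $U=Z'$.
\end{enumerate}

The addition in (3) is recorded in a single global offset. We call $U(x,y)-Z(x,y)$ the \emph{slack} of a pair.

\begin{prop}\label{prop:lazy}
The lazy algorithm produces an $\epsilon$-approximate sequence of joins. In particular, for $\epsilon=0$ it produces a neighbor-joining tree. Its running time is $O((n^2+r)\log n)$, where $r$ is the number of refreshes. Moreover:
\begin{enumerate}
\item[(a)] a pair is refreshed at most once in each step;
\item[(b)] just before a pair is refreshed, its bound is at least $\mu$ and its slack exceeds $\epsilon\mu$;
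\item[(c)] a join adds $2s^*-s_x-s_y\geq0$ to the slack of each surviving pair $x,y$, and adds at most $2m\mu$ in total.
\end{enumerate}
\end{prop}

{\bf Proof}: Part (c) is Lemma \ref{lem:drift} and Corollary \ref{cor:drift}. It shows that the bounds remain valid, so the largest bound $U$ satisfies $U\geq\mu\geq0$. An accepted pair therefore has $Z\geq(1-\epsilon)\mu$, and a rejected pair has $U-Z>\epsilon U\geq\epsilon\mu$. A pair with zero slack is never rejected, which gives (a). Apart from refreshes there are $O(n^2)$ queue operations. \qed

\section{An approximation theorem for neighbor-joining}

\begin{thm}\label{thm:approx}
For every dissimilarity map on $n$ taxa and every $0<\epsilon<1$, an $\epsilon$-approximate sequence of $n-3$ joins can be computed deterministically in time
\[ O\bigl(n^2(\epsilon^{-1}+\log n)\log n\bigr) \]
and space $O(n^2)$.
\end{thm}

The proof has two parts. As long as $\mu$ stays within a constant factor, Proposition \ref{prop:lazy} shows that the slack created by one join pays for only $O(m/\epsilon)$ refreshes. However, $\mu$ may fall sharply many times, and after each fall the old slack could force every pair to be refreshed. To prevent this, we keep a taxon out of the queue until $\mu$ has fallen to the scale at which that taxon matters. We start by identifying these scales.

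Divide the computation into \emph{rounds}. A round that begins with $m_0\geq100$ taxa lasts for $\lfloor m_0/10\rfloor$ steps. Once fewer than $100$ taxa remain at the end of a round, we finish with the ordinary algorithm. Within a round, $\binom{m-1}{2}$ varies by a factor less than $\frac32$.

At the start of a round, fix $\lfloor m_0/2\rfloor$ disjoint \emph{reference pairs}. Such a pair is \emph{intact} as long as neither member has been joined. For each taxon $x$, at the start of the round or when $x$ is created, let $v_x$ be a median of the numbers
\begin{equation}\label{eq:median}
\tfrac12\bigl(\delta(x,p)+\delta(x,q)-\delta(p,q)\bigr),
\end{equation}
where $\{p,q\}$ ranges over the intact reference pairs not containing $x$. Put
\[ E(x,y)=v_x+v_y-\delta(x,y). \]
Unlike $Z(x,y)$, this number does not change during the round.

\begin{lemma}\label{lem:median}
At every step of the round, $|E(x,y)|\leq4m\mu$ for all distinct $x,y\in Y$.
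\end{lemma}

{\bf Proof}: Suppose that $d_1$ reference pairs cease to be intact before $v_x$ is computed, and $d_2$ afterwards. Then $d_1+d_2\leq m_0/5$. The number of pairs used for $v_x$ is at least
\[ m_0/2-2-d_1>2m_0/5-d_1\geq2d_2, \]
so more than half of them are still intact. For each of these, Lemma \ref{lem:center} at the present step shows that (\ref{eq:median}) equals
\[ u_x-\tfrac12\bigl(Z(x,p)+Z(x,q)-Z(p,q)\bigr), \]
which is within $\frac32m\mu$ of $u_x$. Hence $|v_x-u_x|\leq\frac32m\mu$. The lemma follows from the identity
\begin{equation}\label{eq:ZE}
Z(x,y)=(u_x-v_x)+(u_y-v_y)+E(x,y)
\end{equation}
and the bound $|Z(x,y)|\leq m\mu$. \qed\\

We now modify the lazy algorithm. The taxa are partitioned into a \emph{core} $K$ and a collection of two-element sets called \emph{couples}. Each round starts afresh with $K=Y$. The main queue holds exactly the pairs not contained in $K$, and a pair always enters it with zero slack. The pairs contained in $K$ are kept in a second queue, ordered by $|E|$.

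When $|K|\geq2$, let $\rho$ be the largest value of $|E|$ in $K$, and let $x^*,y^*$ be the two members of $K$ with the largest values of $u-v$. Set
\[ U_K=(u_{x^*}-v_{x^*})+(u_{y^*}-v_{y^*})+\rho. \]
By (\ref{eq:ZE}), $U_K$ is an upper bound for $Z$ on all pairs in $K$, and
\begin{equation}\label{eq:core}
Z(x^*,y^*)\geq U_K-2\rho.
\end{equation}
In the search, the pair $x^*,y^*$ with bound $U_K$ competes with the main queue. If it has the largest bound and is rejected, we do not refresh it. Instead we remove from $K$ a pair $p,q$ with $|E(p,q)|=\rho$, declare it a couple, and continue the search. When a member of a couple is joined, the couple is dissolved, and its other member, if it survives, returns to $K$. Newly created taxa also enter $K$.

The search ends, since each rejection either shrinks $K$ or removes all the slack of a pair. The largest bound is still at least $\mu$. Thus the joins are $\epsilon$-approximate, and parts (a)--(c) of Proposition \ref{prop:lazy} hold for the main queue.

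\begin{lemma}\label{lem:couples}
At most $m_0$ couples are created in a round. No couple is present at a step with $\mu=0$. If a couple is created when the largest quartet sum is $W_1$, and is still present when that sum is $W_2$, then $W_1/W_2<12m_0/\epsilon$.
\end{lemma}

{\bf Proof}: Each join dissolves at most two couples, and at most $m_0/2$ remain at the end of the round. This gives the first claim.

Let $\mu_1,\mu_2$ be the values of $\mu$ at the two steps. The rejection that creates a couple $p,q$ gives, by (\ref{eq:core}),
\[ 2|E(p,q)|\geq U_K-Z(x^*,y^*)>\epsilon U_K\geq\epsilon\mu_1\geq0. \]
On the other hand, $|E(p,q)|\leq4m_0\mu_2$ by Lemma \ref{lem:median}. Hence $\mu_2>0$ and $\mu_1/\mu_2<8m_0/\epsilon$. Passing from $\mu$ to $W$ costs a factor less than $\frac32$. \qed\\

{\bf Proof of Theorem \ref{thm:approx}}: Consider one round. Initialization takes time $O(m_0^2\log n)$. A join, or the creation of a couple, takes time $O(m_0\log n)$, including any new median, the changes to both queues and the recomputation of $U_K$. By Lemma \ref{lem:couples} these costs total $O(m_0^2\log n)$. It remains to count refreshes.

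When $\mu=0$ the main queue is empty. Group the other steps into \emph{phases} according to the value of $\lfloor\log_2W\rfloor$. By Corollary \ref{cor:drift}, each phase is an interval of steps. Within a phase, $\mu$ varies by a factor less than $3$. There are two kinds of refresh.

\textit{Case 1}: The pair was inserted or refreshed earlier in the same phase. Then all the slack removed was created by joins of this phase. By Proposition \ref{prop:lazy}(b) and (c), a phase with $j$ steps has at most $6m_0j/\epsilon$ such refreshes. The round therefore has at most $m_0^2/\epsilon$.

\textit{Case 2}: The pair has been in the main queue, unrefreshed, since the phase began. Then it meets a couple that was present at the beginning of the phase. Each such couple accounts for at most $2m_0$ refreshes of this kind in the phase. By Lemma \ref{lem:couples}, a couple is present at the beginning of at most $1+\log_2(12m_0/\epsilon)$ phases. The round therefore has $O(m_0^2\log(m_0/\epsilon))$ such refreshes.

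A refresh takes time $O(\log n)$, so the round takes time $O(m_0^2(\epsilon^{-1}+\log n)\log n)$. The values of $m_0$ decrease geometrically, and the theorem follows. \qed\\

An approximate step need not join a cherry, even for a tree metric. This can be repaired with the visible pairs of Elias and Lagergren.

\begin{cor}\label{cor:radius}
Within the same time bound, the algorithm can be made to return $T$ whenever $\delta$ satisfies the hypothesis of Theorem \ref{thm:EL}, while remaining $\epsilon$-approximate on all inputs.
\end{cor}

{\bf Proof}: For each taxon $x$, at the start or when it is created, record a pair $x,y$ maximizing $Z(x,\cdot)$. At each step, join the best among the accepted pair and the surviving recorded pairs. This adds time $O(n^2)$ and can only increase the value of the joined pair. The analysis above is unchanged, because the drift lemma holds for every join.

Under the hypothesis of Theorem \ref{thm:EL}, three facts are known \cite{Atteson,EL}. Every maximizer of $Z$ is a cherry. If $a,b$ is a cherry, then $b$ is the unique maximizer of $Z(a,\cdot)$. Joining a cherry preserves the hypothesis, for the tree in which that cherry is replaced by a leaf.

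Suppose that only cherries have been joined so far, and let $a,b$ maximize $Z$. This pair is a cherry, and it was already one when the younger of its members appeared. It was therefore recorded. So the algorithm joins a maximizer, which is a cherry, and the result follows by induction. \qed\\

The same three facts are established in \cite{MLP} for maps that are quartet consistent and quartet additive with $T$, so the corollary extends to those maps.

\section{The smoothed complexity of neighbor-joining}

We return to the algorithm of Section 3, with $\epsilon=0$, $\lambda=\frac12$ and no core. Its output is always a neighbor-joining tree.

\begin{thm}\label{thm:smooth}
Let $\delta_0$ be any dissimilarity map with values in $[0,1]$, and let $0<\sigma\leq1$. Obtain $\delta$ by adding an independent $N(0,\sigma^2)$ variable to the value of each unordered pair. With probability $1-O(n^{-6})$, and also in expectation, the lazy algorithm computes a neighbor-joining tree of $\delta$ in time
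\[ O\bigl(n^2(\sigma^{-1}\sqrt{\log n}+\log n)\log n\bigr). \]
\end{thm}

We will show that few pairs are ever close to optimal, and that every other refresh removes a substantial amount of slack. The obstacle is that earlier joins depend on the noise. We deal with this by proving a bound strong enough to hold for all sequences of joins at once.

There are at most $n^3$ refreshes by Proposition \ref{prop:lazy}(a). We may thus assume that $\sigma\geq1/n$, and also that $n$ is large. Put
\[ \ell=2\sqrt{\ln n},\qquad D=1+2\sigma\ell. \]
The Gaussian tail bound gives $\|\delta\|_\infty\leq D$ except with probability at most $n^{-6}$. Joins preserve this inequality.

\begin{lemma}\label{lem:window}
If $\xi$ is standard normal, then for every real $\tau$,
\[ \Pr(\tau\leq\xi\leq\tau+1/\ell)\leq4\Pr(\xi<\tau)+n^{-2}. \]
\end{lemma}

{\bf Proof}: If $\tau+1/\ell\leq-\ell$, the left side is at most $e^{-\ell^2/2}=n^{-2}$. Otherwise every $z$ in the interval satisfies $z\geq-\ell-1/\ell$. The ratio of the normal density at $z$ to that at $z-1/\ell$ is then
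\[ \exp\Bigl(-\frac z\ell+\frac1{2\ell^2}\Bigr)\leq\exp\Bigl(1+\frac3{2\ell^2}\Bigr)\leq4. \]
Integrating over the interval gives the result. \qed\\

A \emph{state} is a sequence of joins that leaves at least four taxa. There are at most $n^{2n}$ states. In a given state, let $n_x$ be the number of original taxa below $x$, and set
\[ \eta(x,y)=\frac{\sigma}{2\ell\sqrt{n_xn_y}}. \]
We call a pair \emph{close} if $Z(x,y)\geq\mu-\eta(x,y)$.

\begin{prop}\label{prop:close}
With probability $1-O(n^{-6})$, every state has at most $27n\ln n$ close pairs.
\end{prop}

{\bf Proof}: Fix a state. The value $\delta(x,y)$ is a fixed convex combination of $n_xn_y$ input values, and different pairs use disjoint sets of input values. Hence the $\delta(x,y)$ are independent Gaussian variables. By the Cauchy--Schwarz inequality, their standard deviations are at least $\sigma/\sqrt{n_xn_y}=2\ell\eta(x,y)$.

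Fix also a vector $b\in\mathbb R^Y$, and define
\[ V(x,y)=\begin{cases}
0&\text{if }\delta(x,y)<b_x+b_y,\\
5/4&\text{if }0\leq\delta(x,y)-b_x-b_y\leq2\eta(x,y),\\
1&\text{otherwise}.
\end{cases} \]
By Lemma \ref{lem:window}, each $V(x,y)$ has expectation at most $1+n^{-2}$. By independence, the product over all pairs has expectation at most $2$. It is therefore less than $n^{6n}$, except with probability at most $2n^{-6n}$.

Let $h=\sigma/(4\ell n)$, and let the coordinates of $b$ range over the multiples of $h$ in $[-5D,5D]$. There are at most $n^3$ such multiples. By a union bound, with probability at least $1-2n^{-n}$ the product is less than $n^{6n}$ for every state and every such $b$. Assume that this happens, and that $\|\delta\|_\infty\leq D$.

In any state we have $|u_x|\leq\frac52D$ and $0\leq\mu\leq4D$. We may therefore take $b_x$ to be $u_x-\mu/2$, rounded down to a multiple of $h$. By Lemma \ref{lem:center},
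\[ \mu-Z(x,y)\leq\delta(x,y)-b_x-b_y\leq\mu-Z(x,y)+2h. \]
No factor $V(x,y)$ is zero. Since $2h\leq\eta(x,y)$, every close pair has factor $5/4$. The number of close pairs is thus at most $6n\ln n/\ln(5/4)<27n\ln n$. \qed\\

{\bf Proof of Theorem \ref{thm:smooth}}: Assume that $\|\delta\|_\infty\leq D$ and that the conclusion of Proposition \ref{prop:close} holds. By Proposition \ref{prop:lazy}(a), close pairs are refreshed at most $27n^2\ln n$ times in all.

A refreshed pair that is not close has $U\geq\mu>Z+\eta$. Its refresh therefore decreases the nonnegative quantity
\[ \Phi=\sum_{\{x,y\}\subseteq Y}\frac{U(x,y)-Z(x,y)}{\eta(x,y)} \]
by more than $1$. Initially $\Phi=0$, and new pairs have zero slack. Since $|s_x|\leq4D/(m-3)\leq16D/m$, a join adds at most $64D/m$ to the slack of any pair. Moreover,
\[ \sum_{\{x,y\}}\sqrt{n_xn_y}\leq\frac12\Bigl(\sum_x\sqrt{n_x}\Bigr)^2\leq\frac{mn}2. \]
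So a join increases $\Phi$ by at most $64D\ell n/\sigma$, and the number of these refreshes is at most
\[ 64D\ell n^2/\sigma=64n^2(\ell/\sigma+2\ell^2). \]
Proposition \ref{prop:lazy} now gives the time bound. On the exceptional event the time is $O(n^3\log n)$, which is negligible in expectation. \qed

\section{Triangles and neighbor-joining}

We now show what it would take to do without both approximation and noise. An algorithm is customarily called \emph{combinatorial} if it avoids the algebraic techniques of fast matrix multiplication. The term is informal, but it covers our algorithms and all the implementations cited in the introduction.

\begin{conj}[Boolean matrix multiplication]\label{conj:BMM}
For no $\gamma>0$ is there a combinatorial algorithm, even a randomized one, that decides in time $O(N^{3-\gamma})$ whether a graph on $N$ vertices contains a triangle.
\end{conj}

Vassilevska Williams and Williams \cite{VWW} proved this equivalent to the usual formulation, which concerns multiplying Boolean matrices.

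\begin{thm}\label{thm:hard}
\
\begin{enumerate}
\item[(a)] Whether a graph with $N$ vertices and integer edge weights has a triangle of negative weight can be decided in time $O(N^2)$, plus one computation of a neighbor-joining tree for a metric on $10N$ taxa. If the weights are polynomially bounded, the metric has polynomially bounded integer values.
\item[(b)] Assume Conjecture \ref{conj:BMM}, and let $0<\gamma<\alpha\leq1$. No combinatorial algorithm computes neighbor-joining trees in time $O(n^{3-\gamma})$. None computes $n^{-\alpha}$-approximate sequences of $n-3$ joins in time $O(n^{2+\alpha-\gamma})$. In the model of Theorem \ref{thm:smooth} with $\sigma=n^{-\alpha}$, none computes a neighbor-joining tree in time $O(n^{2+\alpha-\gamma})$ with probability at least $\frac23$ for every $\delta_0$.
\end{enumerate}
\end{thm}

All of these statements come from one construction, in which forced joins steer the row sums through a prescribed list of vectors. Let $P$ be a set of size $N$, and let $k$ divide $N$. Suppose we are given integers $f(i,j)=f(j,i)$ and $g_t(i)$ in $[-M,M]$, where $M\geq1$, $i,j\in P$ and $1\leq t\leq k$. A pair of distinct elements $i,j$ is a \emph{witness} if, for some $t$,
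\[ \Delta_t(i,j):=f(i,j)+g_t(i)+g_t(j)<0. \]

\begin{prop}\label{prop:gadget}
Let $H=1000kM$. In time $O(N^2)$ one can construct a metric $\delta^*$ on a set of $n=10N$ taxa containing $P$, with values at most $6H$, that has the following property. Suppose that $\|\delta-\delta^*\|_\infty\leq\frac1{20}$, and that a tree is built from $\delta$ by joins that each satisfy $Z(a,b)\geq\mu-\frac12$. If a witness exists, then some witness is a cherry of this tree.
\end{prop}

We first describe the metric. Put $B=N/k$ and $g_{k+1}=g_k$. For $1\leq t\leq k+1$ and $i\in P$, let
\[ m_t=n-(t-1)B,\qquad\phi_t(i)=-2g_t(i)-t,\qquad r_t(i)=-(m_t-2)\phi_t(i). \]
For $t\leq k$, let
\[ \theta_t=H-2t,\qquad h_t(i)=\bigl(r_t(i)-r_{t+1}(i)\bigr)/B. \]
The taxa are the elements of $P$, then $B$ pairs of \emph{twins} of each type $t=1,\ldots,k$, and finally $7N$ \emph{ballast} taxa. Off the diagonal we set $\delta^*=4H-S$, where $S$ is the symmetric matrix with the following entries.

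\begin{enumerate}
\item $S(i,j)=H-2f(i,j)-1$ for $i,j\in P$.
\item $S(a,a')=\theta_t$ for a pair of twins $a,a'$ of type $t$.
\item $S(i,a)=h_t(i)$ for $i\in P$ and a twin $a$ of type $t$.
\item $S(x,z)=\beta_x$ when $z$ is ballast and $x$ is not. The number $\beta_x$ is chosen so that row $x$ has sum $r_1(x)$ if $x\in P$, and sum $0$ if $x$ is a twin.
\item All other entries are zero.
\end{enumerate}

\begin{lemma}\label{lem:light}
The entries in {\rm(3)--(5)} have absolute value at most $H/6$. The map $\delta^*$ is a metric with values at most $6H$, and $7NB\delta^*$ is integral.
\end{lemma}

{\bf Proof}: We have $|\phi_t(i)|\leq4kM$ and $|\phi_{t+1}(i)-\phi_t(i)|\leq5M$. Since $n/B=10k$, the identity
\[ h_t(i)=\frac{m_t-2}{B}\bigl(\phi_{t+1}(i)-\phi_t(i)\bigr)-\phi_{t+1}(i) \]
gives $|h_t(i)|\leq54kM$. For $i\in P$ and a twin $a$, it follows that
\begin{align*}
7N|\beta_i|&\leq40NkM+N(H+3M)+108NkM\leq1151NkM,\\
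7N|\beta_a|&\leq H+54NkM\leq1054NkM.
\end{align*}
This proves the first claim. All entries of $S$ have absolute value at most $4H/3$, so the distances lie in $[8H/3,16H/3]$ and satisfy the triangle inequality. The only divisions in the construction are by $B$ and then by $7N$. \qed\\

A join acts on $S$ by the same averaging as on $\delta^*$. At any stage, put
\[ \phi(x)=-\frac1{m-2}\sum_{y\neq x}S(x,y),\qquad F(x,y)=S(x,y)+\phi(x)+\phi(y). \]
Then $F$ differs from $-Q_{\delta^*}$ by a constant independent of the pair. For $1\leq t\leq k$ and $0\leq q<B$, we say that the computation is at \emph{stage $(t,q)$} if the pairs joined so far are exactly all twin pairs of types less than $t$, together with $q$ twin pairs of type $t$.

\begin{lemma}\label{lem:stage}
At stage $(t,q)$, the remaining twin pairs of type $t$ have $F=\theta_t$. Every other pair that is not a witness has $F\leq\theta_t-1$. If $q=0$ and $\Delta_t(i,j)<0$, then $F(i,j)\geq\theta_t+1$.
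\end{lemma}

{\bf Proof}: The two members of a twin pair have the same entry with every other taxon, so joining them amounts to deleting one of them. Unjoined twins therefore keep row sum zero, and a remaining twin pair of type $t'$ has $F=\theta_{t'}$. For $t'>t$ this is at most $\theta_t-2$.

The row of $i\in P$ has sum $(1-\frac qB)r_t(i)+\frac qBr_{t+1}(i)$, while
\[ m-2=\Bigl(1-\frac qB\Bigr)(m_t-2)+\frac qB(m_{t+1}-2). \]
Hence $\phi(i)=(1-\kappa)\phi_t(i)+\kappa\phi_{t+1}(i)$, where $\kappa\in[0,1]$ does not depend on $i$ and is zero if $q=0$. For $i,j\in P$ this gives
\[ F(i,j)=\theta_t-1-2\kappa-2(1-\kappa)\Delta_t(i,j)-2\kappa\Delta_{t+1}(i,j). \]
Both claims about pairs in $P$ follow, since $\Delta_t$ is integral and $\Delta_{k+1}=\Delta_k$.

All remaining pairs have $S\leq H/6$ by Lemma \ref{lem:light}. A joined twin pair has row sum of absolute value at most $H$, and a ballast taxon has row sum of absolute value at most $3N\cdot H/6$. Since $m-2\geq7N$, and $|\phi|\leq4kM$ on $P$, every taxon has $\phi\leq H/6$. These pairs thus have $F\leq H/2<\theta_t-1$. \qed\\

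{\bf Proof of Proposition \ref{prop:gadget}}: Apply to $\delta^*$ the same joins as to $\delta$. The two maps remain within $\frac1{20}$ of each other, so their $Q$-criteria remain within $\frac4{20}$. Each joined pair is therefore within $\frac12+\frac25<1$ of the maximum of $F$.

By Lemma \ref{lem:stage}, the pair joined at stage $(t,q)$ is either a twin pair of type $t$ or a witness. So the computation passes through the stages in order until it joins a witness. Suppose that $\Delta_t(i,j)<0$. If stage $(t,0)$ is reached, the pair joined there has $F>\theta_t$, and must be a witness. Thus a witness is joined at this stage or earlier. Both of its members are original taxa, so it is a cherry of the output. \qed\\

{\bf Proof of Theorem \ref{thm:hard}}: Given the output tree, we can test all of its cherries for being witnesses in time $O(Nk)$. This decides whether a witness exists.

(a) Let $P$ be the vertex set, identified with $\{1,\ldots,N\}$, and let $k=N$. Choose an integer $M$ so that the weights lie in $[-M/2,M/2]$. Let $f(i,j)$ be the weight of $ij$, and $g_t(i)$ the weight of $ti$, using the value $M$ for a missing edge and for $g_t(t)$. The witnesses are exactly the edges of negative triangles. Apply Proposition \ref{prop:gadget} with $\delta=\delta^*$. Multiplying by $7NB$ makes the metric integral and does not change its neighbor-joining trees.

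(b) The first statement follows from (a) by giving every edge weight $-1$. For the other two, take a graph on $N$ vertices and put $k=\lceil N^{\alpha-\gamma/2}\rceil$. Add fewer than $k$ isolated vertices so that $k$ divides $N$, and split the vertices into $N/k$ blocks of size $k$. For each block, let $t$ range over the block and take $M=1$. Let $f(i,j)$ be $-1$ on edges and $0$ otherwise, and let $g_t(i)$ be $0$ if $ti$ is an edge and $1$ otherwise. A witness exists exactly when some triangle meets the block.

For the approximate problem, use $\delta=\delta^*$. By Lemma \ref{lem:center} we always have $\mu\leq24H=O(k)$, so $n^{-\alpha}\mu\leq\frac12$ for large $N$. For the smoothed problem, perturb $\delta_0=\delta^*/(6H)$, and stop the algorithm at its time bound. After rescaling by $6H$, the noise is $O(kn^{-\alpha}\sqrt{\log n})=o(1)$ in every entry, with probability $1-o(1)$. In both cases Proposition \ref{prop:gadget} applies.

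A triangle is never reported falsely, and if there is one, it is detected with probability at least $\frac23-o(1)$. The total time is
\[ O\bigl((N/k)\,N^{2+\alpha-\gamma}\bigr)=O(N^{3-\gamma/2}), \]
contrary to Conjecture \ref{conj:BMM}. \qed

\begin{remark}
Adding a constant to all distances from one taxon does not change $w$, so our results also apply to the reduction formula of \cite{SK}. Moreover, the proofs of Theorem \ref{thm:approx} and Proposition \ref{prop:gadget} allow any weights $\lambda\in[0,1]$ that can be computed in time $O(m)$ per join. Both therefore hold for BIONJ \cite{Gascuel97}.
\end{remark}

\section{Conclusion}

Under Conjecture \ref{conj:BMM}, our results determine the exponent of neighbor-joining for combinatorial algorithms. It is $2+\alpha$ when the tolerance or the noise level is $n^{-\alpha}$ with $0<\alpha\leq1$, and it is $3$ for the exact tree in the worst case. The upper bounds and the reduction in Theorem \ref{thm:hard}(a) are unconditional.

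We have not ruled out a subcubic algebraic algorithm for the exact problem. Alman and Vassilevska Williams \cite{AVW} recently brought all-pairs shortest paths, and with it negative triangle detection, below exponent three by algebraic methods. Theorem \ref{thm:hard}(a) shows that neighbor-joining cannot have a smaller exponent than negative triangle detection, and we do not know whether the two exponents agree. We also note that Theorem \ref{thm:approx} controls each join, and not the distance between the output and the exact tree. Finally, the errors in distances estimated from an alignment are correlated, and it would be interesting to extend Theorem \ref{thm:smooth} to them.

\end{document}
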